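\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\yn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}

\title{Screening to all orders: \\ an untruncated cosmological simulation scheme with guaranteed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``screening'' code is known to reproduce the ``gevolution'' power spectrum of the gravitational potential to 0.04\% at a lower cost. This agreement is empirical, and both codes truncate the field equations. We show that linear equations of the screening type suffice to remove the truncation in scalar perturbations, vector perturbations and particle momenta, tensor modes being disregarded as before. We construct an iteration whose first step is the screening approximation and prove that each step multiplies the error by at most $2.1\sqrt{\ve}+80\ve$, where $\ve$ measures the weakness of the field. This factor equals $0.029$ for $\ve=10^{-4}$ and is independent of the density contrast, the resolution and the box size. The power $\sqrt\ve$ is optimal. The resulting N-body scheme converges to the untruncated lattice dynamics at second order in the time step. It needs $2+8/M$ Fourier transforms per step for any fixed integer $M\geq1$, against at least 12 in ``gevolution''. All results are analytical.
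\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

Maps of galaxies reveal a Universe in which matter has gathered into clusters, filaments and walls, leaving most of the volume nearly empty. The density varies by many orders of magnitude across this pattern. Yet, away from compact objects, the metric differs from the homogeneous one by only about one part in ten thousand. Efficient simulations of the large-scale structure rely on this contrast.

Newtonian N-body simulations follow the nonlinear growth of density and admit a relativistic interpretation at the leading order in the metric perturbations \cite{CZ,Fidler}. Full numerical relativity \cite{East} makes no approximation, but it must resolve the light-crossing time of a grid cell, which is very expensive. Between these extremes lie the relativistic codes that neglect the influence of tensor modes and find the rest of the metric from the matter distribution.

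The code ``gevolution'' \cite{gevolution} does so by a weak field expansion. Its latest version \cite{gev2} keeps all second-order terms in the scalar potentials and is linear in the frame-dragging potential ${\bf B}$. Nonlinear terms are evaluated with the fields of the preceding step. This amounts to one fixed-point iteration per step and is first-order accurate in time. The code GRAMSES \cite{GRAMSES} avoids the expansion by using constant mean curvature slices and the conformally flat approximation of Isenberg, Wilson and Mathews \cite{Isenberg,WMM}. It additionally drops the transverse traceless part of the extrinsic curvature, and it solves ten elliptic equations per step by multigrid relaxation.

The cosmic screening approach \cite{Eingorn1,BrilEin} leads instead to linear equations of the Helmholtz type. Eingorn, Y\"ukselci and Zhuk \cite{EYZ} found that the corresponding ``screening'' code reproduces the ``gevolution'' power spectra of $\Phi$, ${\bf B}$ and $\chi=\Phi-\Psi$ to about 0.04\%, 0.4\% and 1\%, and uses almost 40\% less CPU time. Their comparison has three limitations. It measures the distance between two truncated systems. It refers to particular runs with nonrelativistic particles. Finally, the error caused by the omitted terms does not decrease with the time step.

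The goal of this paper is to remove these limitations while staying close to the two Fourier transforms per step that the screening potential requires. We turn the screening equations into an iteration for the untruncated conformally flat system. We prove that this system has a unique weak field solution on the simulation lattice, and that the iteration converges to it at an explicit rate. We then show that one Helmholtz equation per step, with the other four metric components updated once in $M$ steps, gives second-order convergence of the whole simulation.

Several ingredients are known. The field equations are those of \cite{Isenberg,WMM} in the slicing of \cite{GRAMSES}; systems of this type can have more than one solution \cite{PY}. The iterative treatment of nonlinear terms is described in \cite{gev2}, where it is noted that weakness of the field controls the convergence. Liu and Oliynyk \cite{LO} solved cosmological constraints by a contraction built on the Yukawa operator, for fluid data bounded in Sobolev norms. Green and Wald \cite{GW} used positivity of the energy density to control large density contrasts in the backreaction problem. Extrapolating slow fields, and correcting a predicted field only once per step, are standard in molecular dynamics \cite{STS,Kolafa}. What is new, to our knowledge, is the scheme built from these ingredients and its error bound, which is explicit, optimal in order, and uniform in the density contrast, resolution and box size.

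Section 2 states the untruncated equations, and Section 3 introduces the iterated screening scheme. Section 4 contains the theorems, their proofs and the operation count. Section 5 sums up the results and their limits.

\section{Untruncated equations}
\label{sec:equations}

We work in a periodic box of comoving size $L$, set $c=1$, and write the metric without tensor modes as
\begin{equation}\label{metric}
ds^2=a^2\left[-\alpha^2d\tau^2+\psi^4\delta_{ij}(dx^i+\beta^id\tau)(dx^j+\beta^jd\tau)\right].
\end{equation}
The scale factor obeys $3\HH^2/a^2=8\pi G\overline\rho/a^3+\Lambda$, where $\HH=a'/a$, a prime denotes $d/d\tau$, and $\overline\rho$ is the mean comoving mass density. The slices are fixed by setting the trace of the extrinsic curvature to $K=-3\HH/a$, so that $K'=12\pi G\overline\rho/a^2$. The traceless part is
\begin{equation}
A^i{}_j=\frac{(\LL\beta)_{ij}}{2a\alpha}\,,\qquad
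(\LL\beta)_{ij}\equiv\partial_i\beta^j+\partial_j\beta^i-\frac23\delta_{ij}\partial_k\beta^k .
\end{equation}

Particles have masses $m_n$, positions ${\bf r}_n$, canonical momenta ${\bf q}_n$ and energies $e_n=(m_n^2+q_n^2a^{-2}\psi^{-4})^{1/2}$. With $W_n=\delta({\bf r}-{\bf r}_n)$, the energy density, momentum density and trace of the stress are
\begin{equation}
\{E,\ {\bf j},\ S\}=\frac{1}{a^3\psi^6}\sum_nW_n\left\{e_n,\ {\bf q}_n,\ \frac{e_n^2-m_n^2}{e_n}\right\}.
\end{equation}
The five functions $\psi,\alpha,\beta^i$ are determined by the four constraints and the evolution equation for $K$ (see, e.g., \cite{Gourgoulhon}):
\begin{equation}\label{ADM}
\begin{gathered}
{}^{(3)}\!R+\tfrac23K^2-A_{ij}A^{ij}=16\pi GE+2\Lambda\,,\qquad D_kA^k{}_i=8\pi Gj_i\,,\\
K'=-aD^2\alpha+a\alpha\left[A_{ij}A^{ij}+\tfrac13K^2-\Lambda+4\pi G(E+S)\right].
\end{gathered}
\end{equation}
Let us introduce $X=\alpha\psi$, $Z=|\LL\beta|^2/32$, $w=\psi^7/X$ and
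\begin{equation}\label{sources}
s=\frac{2\pi G\overline\rho}{a}\,,\qquad
F=\frac{2\pi G}{a}\sum_nW_n\frac{e_n}{\psi}\,,\qquad
{\bf J}=\frac{16\pi G}{a^2}\sum_nW_n{\bf q}_n\,.
\end{equation}
A subscript $\psi$ will denote $\partial/\partial\psi$ at fixed particle data. Then $F=2\pi Ga^2\psi^5E$ and $F_\psi=-2\pi Ga^2\psi^4(E+2S)$. For the metric \eqref{metric} we have ${}^{(3)}\!R=-8a^{-2}\psi^{-5}\Delta\psi$, $D^2\alpha=a^{-2}\psi^{-5}(\Delta X-\alpha\Delta\psi)$ and $D_kA^k{}_i=\psi^{-6}\partial_k(\psi^6A^k{}_i)$. Hence Eqs.~\eqref{ADM} become, with no expansion,
\begin{align}
-\Delta\psi&=F-s\psi^5+\psi^7X^{-2}Z\,,\label{psi}\\
-\Delta X&=XF_\psi-5sX\psi^4+6s\psi^5-7\psi^6X^{-1}Z\,,\label{X}\\
\dv(w\,\LL\beta)&={\bf J}\,.\label{beta}
\end{align}

A simulation solves these equations on a periodic cubic lattice of spacing $\ell$, and our theorems refer to this lattice system. There $\av{\cdot}$ is the average over nodes, $\nabla$ is the forward difference, and $\Delta=-\nabla^\dagger\nabla$ is the seven-point Laplacian. The delta function is replaced by an assignment kernel $W_n=W({\bf r}-{\bf r}_n)\geq0$, and $e_n$ is evaluated with $\psi$ at the node. We take $\LL\beta=(\LL^+\beta,\LL^-\beta)/\sqrt2$, where $\LL^\pm$ use forward and backward differences, and $\dv=-\LL^\dagger/2$. For a Fourier mode, with $d_i=(e^{ik_i\ell}-1)/\ell$,
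\begin{equation}\label{Korn}
|\LL^+\beta|^2=2|d|^2|\beta|^2+2|\bar d\cdot\beta|^2-\tfrac43|d\cdot\beta|^2\geq\tfrac23|d|^2|\beta|^2,
\end{equation}
and the same bound holds for $\LL^-$. Thus $\dv\LL$ is invertible on fields of zero mean. We impose $\av\beta=0$ and subtract the mean from ${\bf J}$ (in the continuum, Eq.~\eqref{beta} forces it to vanish).

Each particle moves according to
\begin{equation}\label{motion}
\begin{gathered}
{\bf r}_n'={\bf v}\equiv\frac{\partial H_n}{\partial{\bf q}_n}\,,\qquad
{\bf q}_n'={\bf f}\equiv-\frac{\partial H_n}{\partial{\bf r}_n}\,,\\
H_n=\ell^3\sum_{\rm nodes}W_n\left(a\alpha e_n-\beta\cdot{\bf q}_n\right),
\end{gathered}
\end{equation}
where the derivatives are taken at fixed fields. This is the exact geodesic Hamiltonian, interpolated from the lattice.

\section{Iterated screening}
\label{sec:screening}

We now move everything except the screening operator to the right-hand sides. The unknowns are
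\begin{equation}
U=(u,y,\beta)\,,\qquad \psi=1+u\,,\qquad X=1-u+y\,.
\end{equation}
We split $F=\sigma/\psi+Q$ into rest mass and kinetic parts,
\begin{equation}
\sigma=\frac{2\pi G}{a}\sum_nW_nm_n\geq0\,,\qquad
Q=\frac{2\pi G}{a}\sum_nW_n\frac{e_n-m_n}{\psi}\geq0\,,
\end{equation}
and put $\delta\sigma=\sigma-s$, $\kappa=Q|_{\psi=1}$ and
\begin{equation}
\mu^2=6s=\frac{12\pi G\overline\rho}{a}\,,\qquad \Y=(-\Delta+\mu^2)^{-1}.
\end{equation}
Here $1/\mu$ is the comoving screening length of \cite{Eingorn1}. Eq.~\eqref{psi} and the sum of Eqs.~\eqref{psi} and \eqref{X} read $(-\Delta+\mu^2)u=R_1$ and $(-\Delta+\mu^2)y=2\mu^2u+R_2$, with
\begin{align}
R_1&=\frac{\delta\sigma}{\psi}+sp+Q+c_1Z\,,\label{R1}\\
R_2&=(2u-y)\Theta+Q+XQ_\psi+c_2Z\,,\label{R2}
\end{align}
where we used $\psi-X=2u-y$ and defined
\begin{equation}
p=\frac1\psi-\psi^5+6u\,,\quad \Theta=\frac{\delta\sigma}{\psi^2}-sp_\psi\,,\quad
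c_1=\frac{\psi^7}{X^2}\,,\quad c_2=c_1-\frac{7\psi^6}{X}\,.
\end{equation}

A \emph{sweep} is the map $T:U\mapsto(\hat u,\hat y,\hat\beta)$ given by
\begin{equation}\label{sweep}
\begin{aligned}
(-\Delta+\mu^2)\hat u&=R_1(U)\,,\\
(-\Delta+\mu^2)\hat y&=2\mu^2\hat u+R_2(U)\,,\\
\dv\LL\hat\beta&={\bf J}-\dv\left[(w-1)\LL\beta\right].
\end{aligned}
\end{equation}
These equations are linear and have constant coefficients, so they are algebraic in Fourier space. The fixed points of $T$ are exactly the solutions of Eqs.~\eqref{psi}--\eqref{beta}.

The first sweep from $U=0$ is the screening approximation. Indeed, without the kinetic energy it gives
\begin{equation}
u_0=\Y\delta\sigma\,,\qquad \beta_0=(\dv\LL)^{-1}{\bf J}\,.
\end{equation}
In the continuum, write $\beta_0=\nabla b-{\bf B}$ with $\nabla\cdot{\bf B}=0$. To first order, the substitution $\tau\to\tau+b$ leads to the Poisson gauge, with the vector potential ${\bf B}$ and
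\begin{equation}\label{dictionary}
\Phi=-2u_0-\HH b\,.
\end{equation}
To the same order ${\bf q}_n=am_n({\bf r}_n'+\beta_0)$. Let $\nabla\Xi$ be the gradient part of $\sum_nW_nm_n{\bf r}_n'$, and replace $\rho\beta_0$ by $\overline\rho\beta_0$ as is done in \cite{Eingorn1}. The gradient part of the equation for $\beta_0$ gives $(\Delta-\mu^2)b=12\pi G\Xi/a$. Therefore $(\Delta-\mu^2)\Phi=4\pi G(\delta\rho-3\HH\Xi)/a$, which is Eq.~(2.27) of \cite{Eingorn1}. The curl part is Eq.~(2.26) there.

In a simulation, the sweeps need not start from zero. Let $\tau_j=\tau_0+jh$ and fix an integer $M\geq1$. In the time stepping formulas, subscripts label steps. For $j>M$, let $i$ be the largest multiple of $M$ below $j$, and $\xi=(j-i)/M\in(0,1]$. The predicted field $\widetilde U_j$ has the components
\begin{equation}\label{predict}
\widetilde u_j=2u_{j-1}-u_{j-2}\,,\qquad
(\widetilde y,\widetilde\beta)_j=(1+\xi)(y,\beta)_i-\xi\,(y,\beta)_{i-M}\,.
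\end{equation}
Let ${\bf v}_j$, ${\bf f}_j$ be the functions \eqref{motion} at $(\tau_j,{\bf r}_j,{\bf q}_j,U_j)$. One step consists of three operations.
\begin{enumerate}
\item Set ${\bf q}_{j+1/2}={\bf q}_j+\frac h2{\bf f}_j$, $\widetilde{\bf q}_{j+1}={\bf q}_j+h{\bf f}_j$ and
\[
{\bf r}_{j+1}={\bf r}_j+h\,{\bf v}\left(\tau_j+\tfrac h2,\ {\bf r}_j+\tfrac h2{\bf v}_j,\ {\bf q}_{j+1/2},\ \tfrac12(U_j+\widetilde U_{j+1})\right).
\]
\item Form the sources from $(\tau_{j+1},{\bf r}_{j+1},\widetilde{\bf q}_{j+1})$. If $M$ divides $j+1$, set $U_{j+1}=T\widetilde U_{j+1}$. Otherwise solve only the first of Eqs.~\eqref{sweep}, with $R_1(\widetilde U_{j+1})$, and keep the predicted $y$ and $\beta$.
\item Set ${\bf q}_{j+1}={\bf q}_{j+1/2}+\frac h2\,{\bf f}(\tau_{j+1},{\bf r}_{j+1},\widetilde{\bf q}_{j+1},U_{j+1})$.
\end{enumerate}
The starting values for $j\leq M$ are required to accuracy $O(h^2)$. Euler steps with $O(|\ln h|)$ sweeps each are sufficient.

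\section{Accuracy and cost}
\label{sec:accuracy}

\subsection{Inputs}

We must establish how fast the sweeps converge, and whether one partial sweep per step is enough. The answers depend on the particle data through a single number $\ve\leq10^{-3}$, for which we assume at every node
\begin{equation}\label{H1}
|u_0|\leq\ve\,,\qquad \Y\kappa\leq\ve\,.
\end{equation}
That is, the Yukawa potentials of the mass fluctuation and of the kinetic energy are weak. No bound is placed on $\delta\sigma/s$ or on individual momenta.

For a scalar $f$ and a multicomponent field $\mathsf A$ we use the norms
\begin{equation}
\|f\|^2=\av{|\nabla f|^2+\mu^2f^2}\,,\quad \|\mathsf A\|_2^2=\av{|\mathsf A|^2}\,,\quad
\yn{\mathsf A}^2=\max\Y|\mathsf A|^2 .
\end{equation}
Errors are measured by
\begin{equation}
\tn U=\max\left\{\|u\|,\ \tfrac14\|y\|,\ \tfrac17\|\LL\beta\|_2\right\},
\end{equation}
and the weak fields form the closed convex set
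\begin{equation}
\W=\left\{U:\ |u|\leq4\ve,\ \ |y|\leq25\ve,\ \ \yn{\LL\beta}\leq\sqrt\ve\right\}.
\end{equation}

To prove existence we need one more condition. Let $\Pi=\LL(\LL^\dagger\LL)^{-1}\LL^\dagger$ be the orthogonal projector onto the range of $\LL$. It is a convolution, $\Pi\mathsf A({\bf r})=\sum_{\bf x}\Pi({\bf x})\mathsf A({\bf r}-{\bf x})$. Let $\Gamma$ be the sum of the operator norms of the matrices $\Pi({\bf x})$. Translation invariance gives $\yn{\Pi\mathsf A}\leq\Gamma\yn{\mathsf A}$. The condition is
\begin{equation}\label{H2}
\yn{\LL\beta_0}<(1-60\,\Gamma\ve)\sqrt\ve\,.
\end{equation}

The number $\Gamma$ depends only on $L/\ell$ and is $O(\ln(L/\ell))$. To see this, note from \eqref{Korn} that the derivatives of order $\nu$ of the symbol of $\Pi$ with respect to ${\bf k}\ell$ are $O((k\ell)^{-\nu})$. Split the symbol smoothly into $O(\ln(L/\ell))$ dyadic pieces $k\ell\sim\lambda$ covering the nonzero modes. Integration by parts bounds the kernel of each piece by $C\lambda^3(1+\lambda|{\bf x}|/\ell)^{-4}$. Its sum over the infinite lattice is $O(1)$, and periodization does not increase this sum.

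Conditions \eqref{H1} and \eqref{H2} involve only linear fields and can be checked during a run. The following estimates, which the proofs do not use, indicate that they are mild. The choice $\ve=10^{-4}$ admits a Yukawa potential $2|u_0|$ up to $2\times10^{-4}$. The bound on $\Y\kappa$ then holds even if all particles move at $10^4$~km/s. Further, $|\LL\beta_0|\sim\HH|\Phi|$ in linear theory, so $\yn{\LL\beta_0}$ is expected to be of order $\ve$, far below $\sqrt\ve$. Finally, the bracket in \eqref{H2} stays positive until the logarithmically growing $\Gamma$ exceeds 166.

\subsection{Outputs at a fixed time}

The obstacle to a uniform estimate is that $R_1$ and $R_2$ contain the unknowns multiplied by $\delta\sigma$, which can exceed $\mu^2$ by an arbitrary factor. We control such products by positivity of the mass. For a function $V$ define
\[
\omega(V)=\sup_{f\neq0}\frac{|\av{Vf^2}|}{\|f\|^2}\,.
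\]
By the maximum principle, $\Y$ maps nonzero nonnegative functions to positive ones. Also $\Y s=1/6$. Hence
\begin{equation}\label{third}
\Y|\delta\sigma|\leq\Y(\sigma+s)=u_0+\tfrac13\leq0.335\,.
\end{equation}

\begin{lemma}
For all lattice fields $V,f,\mathsf A,\mathsf C$,
\begin{gather}
\|\Y(Vf)\|\leq\omega(V)\|f\|\,,\qquad \omega(V)\leq\max\Y|V|\,,\label{L1}\\
\|f\mathsf A\|_2\leq\yn{\mathsf A}\,\|f\|\,,\qquad
\|\Y(\mathsf A\cdot\mathsf C)\|\leq\yn{\mathsf A}\,\|\mathsf C\|_2\,.\label{L2}
\end{gather}
If $\sigma\geq0$ and $|u_0|\leq\ve<1/6$, then
\begin{equation}\label{L3}
\omega(\delta\sigma)\leq\sqrt{\ve/3}+\ve\,.
\end{equation}
\end{lemma}

\begin{proof}
We use the classical ground state inequality (see, e.g., \cite{Davies}): for any $g>0$,
\begin{equation}\label{ground}
\left\langle f^2\,\frac{(-\Delta+\mu^2)g}{g}\right\rangle\leq\|f\|^2 .
\end{equation}
On the lattice it follows by summation by parts, because each link satisfies $(g_1-g_2)(f_1^2/g_1-f_2^2/g_2)\leq(f_1-f_2)^2$.

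The operator $f\mapsto\Y(Vf)$ is symmetric in the scalar product of $\|\cdot\|$ and has the quadratic form $\av{Vf^2}$. This gives the first inequality in \eqref{L1}. The second follows from \eqref{ground} with $g=\Y|V|$. Taking $V=|\mathsf A|^2$ gives the first inequality in \eqref{L2}. The second follows from the first, since $\|\Y(\mathsf A\cdot\mathsf C)\|=\sup_{\|f\|=1}\av{f\mathsf A\cdot\mathsf C}$.

For \eqref{L3}, let $\gamma$ be the positive root of $\gamma(\gamma+\ve)=\ve/3$. Then $\ve<\gamma\leq\sqrt{\ve/3}$ and
\[
(1-6\gamma)(\gamma+\ve)=\gamma-\ve\,,\qquad (1+6\gamma+6\ve)\gamma=\gamma+2\ve\,.
\]
The function $g=\gamma+u_0$ lies in $[\gamma-\ve,\gamma+\ve]$. Since $\sigma\geq0$ and $1-6\gamma>0$,
\[
\frac{(-\Delta+\mu^2)g}{g}=\frac{\sigma-(1-6\gamma)s}{g}\geq\frac{\sigma}{\gamma+\ve}-\frac{(1-6\gamma)s}{\gamma-\ve}=\frac{\delta\sigma}{\gamma+\ve}\,.
\]
The function $g=\gamma+\ve-u_0$ lies in $[\gamma,\gamma+2\ve]$, and for it
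\[
\frac{(-\Delta+\mu^2)g}{g}\geq\frac{(1+6\gamma+6\ve)s}{\gamma+2\ve}-\frac\sigma\gamma=-\frac{\delta\sigma}{\gamma}\,.
\]
Now \eqref{ground} yields $-\gamma\|f\|^2\leq\av{\delta\sigma f^2}\leq(\gamma+\ve)\|f\|^2$.
\end{proof}

\begin{theorem}\label{th1}
Assume \eqref{H1} with $\ve\leq10^{-3}$, and put
\begin{equation}\label{theta}
\theta=2.1\sqrt\ve+80\ve<0.15\,.
\end{equation}
(a) For all $U_1,U_2\in\W$ we have $\tn{TU_1-TU_2}\leq\theta\,\tn{U_1-U_2}$.

\noindent(b) If \eqref{H2} also holds, then $T$ maps $\W$ into its interior, and Eqs.~\eqref{psi}--\eqref{beta} have exactly one solution $U^*\in\W$. For every $\nu\geq1$ and $U\in\W$,
\begin{equation}\label{errors}
\tn{T^\nu0-U^*}\leq\theta^\nu\tn{U^*}\,,\qquad
\tn{TU-U^*}\leq\frac{\theta}{1-\theta}\tn{TU-U}\,.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Pointwise bounds.} In $\W$ we have $|X-1|\leq29\ve$ and $|2u-y|\leq33\ve$. In particular $0.996\leq\psi\leq1.004$ and $0.971\leq X\leq1.029$. Since $p=p_\psi=0$ at $\psi=1$ and $p_{\psi\psi}=2\psi^{-3}-20\psi^3$, it follows that
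\begin{equation}\label{pointwise}
\begin{gathered}
|p_{\psi\psi}|\leq18.3\,,\quad |p_\psi|\leq73.2\,\ve\,,\quad |p|\leq0.15\,\ve\,,\quad |\psi^{-2}-1|\leq8.05\,\ve\,,\\
|w-1|\leq60\,\ve\,,\qquad c_1\leq1.091\,,\qquad |c_2|\leq6.4\,,\qquad \Y Z\leq\ve/32\,.
\end{gathered}
\end{equation}
For one particle let $t=e-m$ and $\partial_*=\psi\,\partial/\partial\psi$. Whatever the momentum,
\[
\partial_*t=-2\left(1+\frac me\right)t\in[-4t,0]\,,\qquad
\partial_*^2t=-2\left(1+\frac{m^2}{e^2}\right)\partial_*t\in[0,16t]\,.
\]
Hence $\psi^2(t/\psi)_\psi=\partial_*t-t\in[-5t,0]$ and $\psi^3(t/\psi)_{\psi\psi}=\partial_*^2t-3\partial_*t+2t\in[0,30t]$. Concavity of the square root gives $t\leq\max(1,\psi^{-4})\,t|_{\psi=1}$. Summing over particles,
\begin{equation}\label{Qbounds}
0\leq Q\leq1.03\,\kappa\,,\qquad 0\leq-Q_\psi\leq5.13\,\kappa\,,\qquad 0\leq Q_{\psi\psi}\leq30.9\,\kappa\,.
\end{equation}
Next, $\Theta=\delta\sigma+(\psi^{-2}-1)\delta\sigma-sp_\psi$ and $\Theta_\psi=-2\psi^{-3}\delta\sigma-sp_{\psi\psi}$. The Lemma, \eqref{third} and \eqref{pointwise} give
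\begin{equation}\label{Thetabounds}
\begin{gathered}
\Y|\Theta|\leq0.35\,,\qquad \Y|\Theta_\psi|\leq3.73\,,\\
\omega(\Theta)\leq\sqrt{\ve/3}+(1+2.7+12.2)\ve\leq0.578\sqrt\ve+16\ve\,.
\end{gathered}
\end{equation}

\emph{Part (a).} Since $\W$ is convex, it suffices to bound the derivative of $T$ at a point of $\W$ in a direction $\dot U$ with $\tn{\dot U}\leq1$. Dots denote this derivative. We have
\[
\|\dot u\|\leq1,\quad \|\dot y\|\leq4,\quad \|\dot X\|\leq5,\quad \|2\dot u-\dot y\|\leq6,\quad \|\LL\dot\beta\|_2\leq7 .
\]
For a function $\zeta(\psi,X)$, consider the number $\max|\partial\zeta/\partial\psi|+5\max|\partial\zeta/\partial X|$. It is at most $19$, $102$ and $13$ for $\zeta=c_1$, $c_2$ and $w$, respectively. By \eqref{L1} and \eqref{L2},
\[
\|\Y(Z\dot c_1)\|\leq0.6\,\ve\,,\qquad \|\Y(Z\dot c_2)\|\leq3.2\,\ve\,,\qquad \|\dot w\,\LL\beta\|_2\leq13\sqrt\ve\,.
\]
Differentiating \eqref{R1} and \eqref{R2}, and using $\dot u+\dot X=\dot y$, we find
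\begin{align*}
\dot R_1&=-\Theta\dot u+Q_\psi\dot u+Z\dot c_1+\tfrac1{16}c_1\,\LL\beta\cdot\LL\dot\beta\,,\\
\dot R_2&=\Theta(2\dot u-\dot y)+(2u-y)\Theta_\psi\dot u+Q_\psi\dot y+XQ_{\psi\psi}\dot u+Z\dot c_2+\tfrac1{16}c_2\,\LL\beta\cdot\LL\dot\beta\,.
\end{align*}
We apply the Lemma to each term, in the order written:
\begin{align*}
\|\Y\dot R_1\|&\leq(0.578\sqrt\ve+16\ve)+5.13\ve+0.6\ve+0.478\sqrt\ve\leq1.06\sqrt\ve+22\ve\,,\\
\|\Y\dot R_2\|&\leq6(0.578\sqrt\ve+16\ve)+124\ve+20.6\ve+31.8\ve+3.2\ve+2.8\sqrt\ve\\
&\leq6.27\sqrt\ve+276\ve\,.
\end{align*}
The first line bounds the derivative of $\hat u$ by less than $\theta$. Since $\|\mu^2\Y f\|\leq\|f\|$, the derivative of $\hat y$ has norm at most
\[
2\|\Y\dot R_1\|+\|\Y\dot R_2\|\leq8.4\sqrt\ve+320\ve=4\theta\,.
\]
The last of Eqs.~\eqref{sweep} is equivalent to
\begin{equation}\label{proj}
\LL\hat\beta=\LL\beta_0-\Pi\left[(w-1)\LL\beta\right].
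\end{equation}
As $\Pi$ is an orthogonal projector, the derivative of $\LL\hat\beta$ has norm at most
\[
\|\dot w\,\LL\beta\|_2+\|(w-1)\LL\dot\beta\|_2\leq13\sqrt\ve+420\ve\leq7\theta\,.
\]
This proves (a).

\emph{Part (b).} Write $\delta\sigma/\psi=\delta\sigma-\delta\sigma\,u/\psi$ in \eqref{R1}, and note that $Q$ and $XQ_\psi$ in \eqref{R2} have opposite signs. Positivity of $\Y$, together with \eqref{third} and \eqref{pointwise}--\eqref{Thetabounds}, gives
\begin{align*}
|\hat u|&\leq(1+1.35+0.025+1.03+0.035)\,\ve<3.5\,\ve\,,\\
|\hat y|&\leq(2\cdot3.5+33\cdot0.35+5.28+0.2)\,\ve<24.1\,\ve\,.
\end{align*}
By \eqref{proj} and \eqref{H2}, $\yn{\LL\hat\beta}\leq\yn{\LL\beta_0}+60\,\Gamma\ve\sqrt\ve<\sqrt\ve$. Thus $T$ maps $\W$ into its interior. Since $0\in\W$, the Banach fixed point theorem gives the remaining claims.
\end{proof}

The theorem controls power spectra directly. Let $P$ and $P^*$ be the sums of $|u_{\bf k}|^2$ over a bin of modes for $T^\nu0$ and $U^*$, normalized by $\av{u^2}=\sum_{\bf k}|u_{\bf k}|^2$. Let $k_b^2$ be the smallest eigenvalue of $-\Delta$ in the bin, and let $\varphi=(k_b^2+\mu^2)P^*/\tn{U^*}^2$ be the weight of the bin. The triangle inequality and \eqref{errors} give $|\sqrt{P/P^*}-1|\leq\theta^\nu/\sqrt\varphi$, whence
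\begin{equation}\label{DP}
\Delta P\equiv\left|\frac{P-P^*}{P^*}\right|\leq\frac{2\theta^\nu}{\sqrt\varphi}+\frac{\theta^{2\nu}}{\varphi}\,.
\end{equation}
The same argument applies to $y$ and $\beta$. For $\ve=10^{-4}$ we have $\theta=0.029$. For given particles, six sweeps from the homogeneous background then guarantee $\Delta P\leq1.2\times10^{-7}$ in every bin with $\varphi\geq10^{-4}$.

Counting powers of the potential would suggest a rate $O(\ve)$, but the square root in \eqref{theta} cannot be improved. Take matter at rest with $\sigma=s(1+\cos{\bf k}\cdot{\bf r})$, where ${\bf k}\neq0$ lies below the Nyquist frequency and corresponds to the eigenvalue $k_b^2$ of $-\Delta$. Then $u_0=\ve\cos{\bf k}\cdot{\bf r}$ with $\ve=s/(k_b^2+\mu^2)$. At $U=0$, the derivative of $\hat u$ in the direction $\dot U=(1,0,0)$ is $-u_0$. Since $\|u_0\|^2=\ve s/2$ and $\|1\|^2=6s$, the Lipschitz constant of $T$ is at least $\sqrt{\ve/12}$.

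In the same example, the second sweep changes $\av u$ by $-\av{\delta\sigma\,u_0}/\mu^2+O(\ve^2)=-\ve/12+O(\ve^2)$. Thus the term $\propto\delta\rho\,\Phi$, which is assigned to the second order in \cite{BrilEin,EYZ}, can shift the mean potential at the first order in $\ve$ once the density contrast reaches unity. The sweeps include this effect automatically.

\subsection{Outputs of the evolution}

We return to the time stepping scheme of Section 3. We call a component of $U_j$ \emph{recomputed} if it is obtained from Eqs.~\eqref{sweep} at step $j$. The prediction \eqref{predict} uses only recomputed components, with weights whose absolute values sum to at most 3.

\begin{theorem}\label{th2}
Fix $M\geq1$ and $\ve\leq10^{-3}$.

\noindent(a) Suppose that at each step the sources obey \eqref{H1}, the field equations with these sources have a solution $U_j^*\in\W$, and $\widetilde U_j\in\W$. Let $\mathcal D$ be the largest error, in the norm $\tn\cdot$, of the prediction \eqref{predict} applied to the exact sequence $U^*_j$. Let $\eta_j$ be the norm of the recomputed components of $U_j-U_j^*$. Then
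\begin{equation}\label{tracking}
\eta_j\leq\max\left\{\max_{i\leq M}\eta_i\,,\ \frac{\theta\,\mathcal D}{1-3\theta}\right\}\quad\text{for all } j.
\end{equation}
(b) Fix the lattice, the particles and a kernel $W\in C^3$. Consider a solution of Eqs.~\eqref{psi}--\eqref{beta} and \eqref{motion} on a closed finite time interval with $a>0$. Suppose that \eqref{H1} holds strictly and $U(\tau)$ lies in the interior of $\W$. Then, for sufficiently small $h$, the positions, momenta and fields produced by the scheme differ from this solution by $O(h^2)$, uniformly on the interval.
\end{theorem}

By Theorem \ref{th1}, condition \eqref{H2} supplies the exact fields required in both parts.

\begin{proof}
(a) We have $\tn{\widetilde U_j-U_j^*}\leq3\max_{i<j}\eta_i+\mathcal D$. Theorem \ref{th1}(a) gives $\eta_j\leq\theta(3\max_{i<j}\eta_i+\mathcal D)$. Since $3\theta<1$, \eqref{tracking} follows by induction.

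(b) Let $z$ collect all positions and momenta. The map $T$ is $C^3$ in $(\tau,z,U)$, and its derivative in $U$ has norm at most $\theta<1$. By the implicit function theorem its fixed point is $C^3$ in $(\tau,z)$. The functions ${\bf v}$ and ${\bf f}$ are $C^2$, so $z(\tau)$ and $U(\tau)$ are $C^3$. By compactness, the solution has a neighbourhood in which \eqref{H1} holds, $U\in\W$, and all these functions are Lipschitz. We argue by induction while the numerical values stay in this neighbourhood. Constants $C$ below do not depend on $h$ or $j$.

Let $d_j$ and $g_j$ be the largest errors, up to step $j$, of $z$ and of the recomputed field components, now measured from the exact evolution. The starting values give $d_M,g_M\leq Ch^2$. The errors of $U_j$ and $\widetilde U_{j+1}$ are at most $3g_j+Ch^2$. Hence the error of $({\bf r}_{j+1},\widetilde{\bf q}_{j+1})$ is at most $C(d_j+hg_j+h^2)$. We use Theorem \ref{th1}(a) for the exact sources at $\tau_{j+1}$, and then the Lipschitz dependence of $T$ on $z$. This gives
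\[
g_{j+1}\leq\max\left\{g_j,\ (3\theta+Ch)g_j+C(d_j+h^2)\right\}.
\]
For small $h$ we have $3\theta+Ch\leq1/2$. Since $d_j$ is nondecreasing, induction yields $g_{j+1}\leq C(d_j+h^2)$ with a larger constant.

The position update is the midpoint rule and the momentum update is the trapezoidal rule. Both have local error $O(h^3)$, and we have just shown that all their arguments are accurate to $C(d_j+h^2)$. Therefore $d_{j+1}\leq(1+Ch)d_j+Ch^3$. The discrete Gronwall inequality gives $d_j=O(h^2)$, and then all field errors are $O(h^2)$. For small $h$ the numerical values thus remain in the chosen neighbourhood, which closes the induction.
\end{proof}

By part (b), the relative deviation of any nonzero binned power spectrum from that of the untruncated lattice dynamics is $O(h^2)$. No error from omitted terms survives as $h\to0$. The constant in this statement may depend on the lattice, the solution and $M$. In contrast, the factor in \eqref{tracking} depends only on $\ve$ and is below $0.032$ for $\ve=10^{-4}$.

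\subsection{Computational cost}

A full sweep deposits five fields on the lattice ($F$, $F_\psi$ and ${\bf J}$) and takes five forward and five inverse scalar Fourier transforms. A partial sweep deposits only $F$ and takes two transforms. Table~\ref{table:1} compares the resulting averages with counts made from the equations of the other codes. For ``gevolution'' these are two transforms for $\Phi$, six for the source of the space-space equations, one for $\chi$ and three for ${\bf B}$. Three more are needed if ${\bf B}$ is found from the momentum constraint.

\begin{table}[h!]
\centering
\small
\begin{tabular}{l|c|c|l}
Scheme & Transforms & Deposits & Truncation\\
\hline
``screening'' \cite{EYZ} & 2 (8 with ${\bf B}$) & 1 (4 with ${\bf B}$) & first order\\
``gevolution'' \cite{gevolution,gev2} & 12 or 15 & 7 or 10 & linear in ${\bf B}$\\
iterated, $M=1$ & 10 & 5 & none\\
iterated, $M=8$ & 3 & 1.5 & none\\
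iterated, any $M$ & $2+8/M$ & $1+4/M$ & none
\end{tabular}
\caption{\label{table:1} Scalar Fourier transforms and deposited field components per time step, apart from start-up, output and diagnostics. All schemes neglect the influence of tensor modes. The ``screening'' code also assumes small velocities, and ``gevolution'' also expands the particle equations in the potentials.}
\end{table}

Already for $M=1$ the scheme takes fewer transforms than ``gevolution'', and for $M=8$ it takes at least four times fewer. Unlike in GRAMSES, no equation has to be relaxed to convergence within a step.

The price of a larger $M$ is an extrapolation error of order $M^2h^2$ in $y$ and $\beta$. We expect this price to be small. In the first sweep, $y_{\bf k}\approx2\mu^2u_{\bf k}/(k^2+\mu^2)$ and $\beta$ is proportional to the momenta, so both are suppressed on the small scales that set the time step. Theorem \ref{th2} does not rely on this expectation.

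\section{Conclusion}
\label{sec:conclusion}

We have shown that the screening approximation is the first step of a convergent iteration for the untruncated scalar and vector field equations. Every step solves only linear equations with constant coefficients. Under the conditions \eqref{H1} and \eqref{H2}, the nonlinear system has a unique weak field solution, and each sweep multiplies the error by at most $2.1\sqrt\ve+80\ve$. This rate allows relativistic particles, does not depend on the density contrast, resolution or box size, and has the optimal power of $\ve$.

The empirical 0.04\% agreement between two truncated codes \cite{EYZ} is thereby replaced by control of the distance to the untruncated solution. For given particles, the deviation of the power spectra obeys the explicit bound \eqref{DP}. For the whole evolution, it vanishes as the square of the time step. The number of Fourier transforms per step is always below that of ``gevolution'' and approaches that of the first-order screening code as $M$ grows.

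Three limits should be stated. First, we have run no simulations, and Table~\ref{table:1} counts operations, not CPU hours. The particle update is heavier than in the ``screening'' code, and Theorem \ref{th2}(b) requires a kernel smoother than cloud-in-cell, although the other results hold for any $W\geq0$. Second, the bounds refer to the lattice equations for the metric \eqref{metric}. They do not cover spatial discretization or the influence of tensor modes, which can be as large as some of the high-order terms retained here. Third, the fields are given on constant mean curvature slices. Eq.~\eqref{dictionary} converts them to the Poisson gauge at the first order, while $\chi$ and other higher-order quantities of that gauge require the corresponding higher-order coordinate transformation.

\end{document}
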